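\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Generating Product Systems by Factors of Small Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Avni--Weiss theorem on generating an ergodic system by two partitions of prescribed sizes, taken from two prescribed factors. We shrink the factors, keeping their join fixed, until Krieger's theorem applies to each of them separately.
\end{abstract}

\section{Introduction}

By an ergodic system $(Z,\cF_Z,\mu,T)$ we mean an invertible, ergodic, measure preserving transformation $T$ of a standard probability space. A \emph{factor} is a sub-sigma-algebra $\cF$ with $T\cF=\cF$; null sets are ignored throughout. We write $h(\cF)$ for the entropy of $T$ on $\cF$, and $h(T)$ for $h(\cF_Z)$. A \emph{partition with $a$ parts} is a measurable map $P$ from $Z$ to a set of $a$ symbols. It \emph{generates} the factor $\gen P=\bigvee_{i=-\infty}^\infty T^iP$, whose entropy is at most $\log a$. In the opposite direction there is the classical generator theorem \cite{Kr}.

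\begin{thm}[Krieger] \label{thm:Krieger}
If $\cF$ is a factor of an ergodic system and $a$ is an integer with $h(\cF)<\log a$, then $\cF=\gen P$ for some partition $P$ with $a$ parts.
\end{thm}

(The theorem is often stated only for non-atomic $\cF$. By ergodicity, any other factor consists of finitely many cyclically permuted atoms. It then has entropy zero, and one atom and its complement generate it.)

Slepian and Wolf \cite{SW} found that two correlated sources can be compressed separately, with small probability of error, at the same total rate as if they were compressed together. Cover \cite{Co} extended this to ergodic sources. Avni and Weiss \cite{AW} obtained the following version, in which the codes are stationary and there is no error.

\begin{thm}[Avni--Weiss] \label{thm:main}
Suppose that $\cF_X,\cF_Y$ are factors of an ergodic system $(Z,\cF_Z,\mu,T)$, and that the integers $a,b$ satisfy
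\[
h(T|\cF_Y)<\log a,\qquad h(T|\cF_X)<\log b,\qquad h(T)<\log a+\log b .
\]
Then $\cF_X\vee\cF_Y=\gen{P_X\vee P_Y}$ for some $\cF_X$-measurable partition $P_X$ with $a$ parts and some $\cF_Y$-measurable partition $P_Y$ with $b$ parts.
\end{thm}

The proof in \cite{AW} works with $a$ and $b$ symbols from beginning to end. Consequently, towers have to be marked by reserved words, each correction overwrites part of the previous code, and the damage has to be controlled along a Cauchy sequence of pairs of partitions. We avoid all of this by keeping track only of entropy until the last line of the proof. A correction is then a new partition, joined to the old ones, and nothing is overwritten. The result is a statement about a single encoder.

\begin{prop} \label{prop:shrink}
Let $\cF,\cG$ be factors of an ergodic system of finite entropy, and let $r>h(\cF\vee\cG)-h(\cG)$. Then there is a factor $\cA\subset\cF$ such that $h(\cA)<r$ and $\cA\vee\cG=\cF\vee\cG$.
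\end{prop}

Two applications of the proposition replace $\cF_X$ and $\cF_Y$ by subfactors that have the same join and have entropies below $\log a$ and $\log b$. Theorem \ref{thm:Krieger} then supplies a generator for each. Apart from basic properties of entropy, we use only Krieger's theorem, Rohlin's lemma and the Shannon--McMillan theorem. All three are also used in \cite{AW}, and we need only their classical, non-relative forms.

The individual devices are not new. Random hashing of names is Cover's argument \cite{Co}, and it is used in \cite{AW} as well. Making a block code stationary by means of a tower is standard; see \cite{GNO}. Joining corrections of summable entropy goes back to Rohlin's generator theorem \cite{Ro}; compare the countable sub-additivity in \cite{AS}. The passage from one encoder to several is a form of the source splitting of Rimoldi and Urbanke \cite{RU}; see also \cite{CLME}. Close relatives of Proposition \ref{prop:shrink} are the relative generator theorems of Kifer and Weiss \cite{KW} and of Seward \cite{Se}. They give a generator over $\cG$ that is measurable with respect to $\cF\vee\cG$, whereas here it is essential to stay inside $\cF$.

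Theorem \ref{thm:main} is deduced from Proposition \ref{prop:shrink} in Section \ref{sec:proof}. The proposition is proved in Section \ref{sec:hashing}, from the standard facts listed in Section \ref{sec:prelim}. Section \ref{sec:many}, which is not needed for Theorem \ref{thm:main}, treats the extension to finitely many factors that is stated without proof in \cite{AW}.

\section{Preliminaries} \label{sec:prelim}

We work in a fixed ergodic system with $h(T)<\infty$. Partitions are finite and logarithms are to base $2$. By Theorem \ref{thm:Krieger}, every factor has a generating partition. Relative entropy is given by
\[
h(\cF|\cG)=h(\cF\vee\cG)-h(\cG),\qquad h(T|\cG)=h(T)-h(\cG).
\]
For a partition $P$, let $|P|$ be its number of parts, $H(P)$ its Shannon entropy, and
\[
P^n(z)=(P(z),P(Tz),\ldots,P(T^{n-1}z))
\]
the \emph{$n$-name} of $z$. Put $H_2(p)=-p\log p-(1-p)\log(1-p)$. The following facts can be found in textbooks such as \cite{Do,Gl}.

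\begin{enumerate}
\item[(E1)] $h(\gen P|\cG)\leq H(P|\cG)$; in particular, $h(\gen P)\leq H(P)$. Also, $H(P|\cG)=0$ exactly when $P$ is $\cG$-measurable.
\item[(E2)] $h(\bigvee_k\cA_k)\leq\sum_k h(\cA_k)$ for any finite or countable family of factors.
\item[(E3)] (Fano) If $P$ agrees with a $\cG$-measurable partition outside a set of measure at most $p\leq1/2$, then $H(P|\cG)\leq H_2(p)+p\log|P|$.
\end{enumerate}

\begin{thm}[Rohlin's lemma] \label{thm:Rohlin}
Given a non-atomic factor $\cF$, an integer $n\geq1$ and $\de>0$, there is $A\in\cF$ such that $A,TA,\ldots,T^{n-1}A$ are disjoint and their union has measure greater than $1-\de$.
\end{thm}

\begin{thm}[Shannon--McMillan] \label{thm:SM}
For every partition $P$, the functions $z\mapsto-\frac1n\log\mu\{P^n=P^n(z)\}$ converge in measure to $h(\gen P)$.
\end{thm}

\section{Hashing and Re-hashing} \label{sec:hashing}

We first prove an approximate form of Proposition \ref{prop:shrink}, by recording a hash of the $n$-name as a single symbol on the base of a tower.

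\begin{lem} \label{lem:hash}
Let $\cF=\gen P$ be a non-atomic factor, let $\cG$ be any factor, and let $\ep>0$. There is an $\cF$-measurable partition $Q$ such that
\[
H(Q)<h(\cF|\cG)+\ep\qquad\text{and}\qquad H(P|\cG\vee\gen Q)<\ep .
\]
\end{lem}

\begin{proof}
Write $\cG=\gen R$. Fix $s,t$ with $h(\cF|\cG)<s<t<h(\cF|\cG)+\ep$, and fix $0<\de<1/4$ with $H_2(2\de)+2\de\log|P|<\ep$.

\medskip\noindent{\it Choosing the hash.}
Let $L(z)$ be the list of words $w$ of length $n$ for which
\[
\mu\big(P^n=w\,\big|\,R^n=R^n(z)\big)\geq2^{-sn}.
\]
This list is a $\cG$-measurable function of $z$ and has at most $2^{sn}$ entries. By Theorem \ref{thm:SM}, applied to $P\vee R$ and to $R$,
\[
-\tfrac1n\log\mu\big(P^n=P^n(z)\,\big|\,R^n=R^n(z)\big)\longrightarrow h(\cF|\cG)<s
\]
in measure. Hence $\mu\{z:P^n(z)\notin L(z)\}\to0$.

Give the words $w$ independent, uniformly distributed labels $f(w)$ in $\{1,\ldots,\lfloor2^{tn}\rfloor\}$. Let $E$ be the set of $z$ such that either $P^n(z)\notin L(z)$, or some other word of $L(z)$ has the same label as $P^n(z)$. The expectation of $\mu(E)$ is at most
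\[
\mu\{z:P^n(z)\notin L(z)\}+2^{sn}/\lfloor2^{tn}\rfloor,
\]
which tends to $0$. We may therefore fix $n\geq2$ and $f$ such that $\mu(E)<\de$ and $H_2(1/n)+t<h(\cF|\cG)+\ep$.

\medskip\noindent{\it Choosing the partition.}
Take $A\in\cF$ as in Theorem \ref{thm:Rohlin}. One of the disjoint sets $A,\ldots,T^{n-1}A$, call it $B$, satisfies $\mu(B\cap E)<\de/n$. The sets $B,\ldots,T^{n-1}B$ are again disjoint, with union of measure greater than $1-\de$. Put
\[
Q(z)=\begin{cases} f(P^n(z)) & z\in B,\\ 0 & z\notin B.\end{cases}
\]
Then $Q$ is $\cF$-measurable and, since $\mu(B)\leq1/n$,
\[
H(Q)\leq H_2(\mu(B))+\mu(B)\,tn\leq H_2(1/n)+t<h(\cF|\cG)+\ep .
\]

\noindent{\it Decoding.}
For $z\in B=\{Q\neq0\}$, let $(w_0,\ldots,w_{n-1})$ be the lexicographically first word of $L(z)$ with label $Q(z)$, or a fixed word if there is none. Set $P'(T^iz)=w_i$ for $0\leq i<n$, and let $P'$ be constant outside the tower over $B$. The partition $P'$ is $\cG\vee\gen Q$-measurable. For $z\in B\setminus E$ the chosen word is $P^n(z)$, so
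\[
\mu\{P'\neq P\}\leq\de+n\mu(B\cap E)<2\de .
\]
Now (E3) gives $H(P|\cG\vee\gen Q)<\ep$.
\end{proof}

Once $Q$ has been added to $\cG$, the remaining relative entropy is small, so hashing again costs almost nothing.

\begin{proof}[Proof of Proposition \ref{prop:shrink}]
If $\cF$ is finite, take $\cA=\cF$. Otherwise write $\cF=\gen P$, and choose $\ep_1,\ep_2,\ldots>0$ with $h(\cF|\cG)+2\sum_k\ep_k<r$. Starting from $\cG_0=\cG$, let $Q_k$ be the partition given by Lemma \ref{lem:hash} for $\cG_{k-1}$ and $\ep_k$, and put $\cG_k=\cG_{k-1}\vee\gen{Q_k}$. By (E1), $h(\cF|\cG_k)\leq H(P|\cG_k)<\ep_k$ for $k\geq1$. Thus
\[
H(Q_1)<h(\cF|\cG)+\ep_1,\qquad H(Q_{k+1})<\ep_k+\ep_{k+1}.
\]
By (E1) and (E2), the factor $\cA=\bigvee_k\gen{Q_k}\subset\cF$ has $h(\cA)\leq\sum_kH(Q_k)<r$. Moreover, $H(P|\cA\vee\cG)\leq H(P|\cG_k)<\ep_k$ for every $k$. Hence $P$ is $\cA\vee\cG$-measurable, and $\cA\vee\cG=\cF\vee\cG$.
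\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

To divide the entropy between the two sides, we enlarge a factor in small steps.

\begin{lem} \label{lem:chain}
Given factors $\cA_0\subset\cF$ and $\ga>0$, there are factors $\cA_0\subset\cA_1\subset\cdots\subset\cA_m=\cF$ such that each $\cA_j$, $j\geq1$, is the join of $\cA_{j-1}$ and a factor of entropy less than $\ga$.
\end{lem}

\begin{proof}
If $\cF$ is finite, one step is enough. Otherwise, cut the parts of a generator of $\cF$ into sets $C_1,\ldots,C_m\in\cF$ so small that $H_2(\mu(C_j))<\ga$. Put $\cA_j=\cA_{j-1}\vee\gen{1_{C_j}}$ and use (E1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Passing to the factor $\cF_X\vee\cF_Y$ preserves the hypotheses, so assume that it equals $\cF_Z$. Since $h(T|\cF_Y)<\log a$, Proposition \ref{prop:shrink} gives a factor $\cA_0\subset\cF_X$ with
\[
h(\cA_0)<\log a,\qquad\cA_0\vee\cF_Y=\cF_Z .
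\]
Connect $\cA_0$ to $\cF_X$ by a chain as in Lemma \ref{lem:chain}, with $\ga=\log a+\log b-h(T)$. Let $\cA$ be the last member of the chain with $h(\cA)<\log a$. We claim that
\[
h(T)-h(\cA)<\log b .
\]
If $\cA=\cF_X$, this is one of the hypotheses. If not, the next member of the chain has entropy at least $\log a$, and (E2) gives $h(\cA)>\log a-\ga=h(T)-\log b$.

By the claim, Proposition \ref{prop:shrink} applies with $\cF=\cF_Y$, $\cG=\cA$ and $r=\log b$. It gives a factor $\cB\subset\cF_Y$ with
\[
h(\cB)<\log b,\qquad\cA\vee\cB=\cA\vee\cF_Y=\cF_Z .
\]
By Theorem \ref{thm:Krieger}, $\cA=\gen{P_X}$ and $\cB=\gen{P_Y}$ for partitions $P_X$ with $a$ parts and $P_Y$ with $b$ parts. These are the required partitions.
\end{proof}

\section{More than Two Factors} \label{sec:many}

The same two tools handle any finite number of factors. For the sake of the induction, we allow an additional factor $\cG$ that is known to the decoder.

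\begin{thm} \label{thm:many}
Let $I$ be a non-empty finite set, let $\cG$ and $\cF_i$, $i\in I$, be factors, and let $r_i$, $i\in I$, be real numbers. For $S\subset I$ put $\cF_S=\cG\vee\bigvee_{i\in S}\cF_i$. Suppose that the \emph{slack}
\[
\sigma(S)=\sum_{i\in S}r_i-h(\cF_I)+h(\cF_{I\setminus S})
\]
is positive for every non-empty $S$. Then there are factors $\cA_i\subset\cF_i$ with $h(\cA_i)<r_i$ and $\cG\vee\bigvee_{i\in I}\cA_i=\cF_I$.
\end{thm}

Take $\cG$ trivial and $r_i=\log a_i$ with $a_i$ integers, and apply Theorem \ref{thm:Krieger} to each $\cA_i$. This yields $\cF_i$-measurable partitions with $a_i$ parts that together generate $\bigvee_i\cF_i$.

\begin{proof}
We use induction on $|I|$, the case $|I|=1$ being Proposition \ref{prop:shrink}. Slacks are considered only on non-empty sets. Let $|I|\geq2$, fix $k\in I$, and put $\ga=\min\sigma$. As $\sigma(\{k\})>0$, Proposition \ref{prop:shrink} gives $\cC_0\subset\cF_k$ with $h(\cC_0)<r_k$ and $\cC_0\vee\cF_{I\setminus\{k\}}=\cF_I$. Take a chain $\cC_0\subset\cdots\subset\cC_m=\cF_k$ as in Lemma \ref{lem:chain}, and let $\sigma_j$ be the slack obtained when $\cF_k$ is replaced by $\cC_j$. This replacement does not change $\cF_I$, so
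\[
\sigma_j(S)=\sigma(S)\geq\ga\ \text{ if }k\in S,\qquad\text{and}\qquad\sigma_j<\sigma_{j-1}+\ga\ \text{ if }j\geq1 .
\]
Let $j$ be the least index with $\min\sigma_j>0$, and from now on replace $\cF_k$ by $\cC_j$.

If $j=0$, take $\cA_k=\cC_0$ and apply the induction hypothesis to $I\setminus\{k\}$, with $\cG\vee\cC_0$ in place of $\cG$. The slack of that problem is the restriction of $\sigma_0$.

If $j>0$, then $\min\sigma_j<\ga$. Choose a largest set $S$ at which this minimum is attained. Then $k\notin S$, so the induction hypothesis can be used for both $I\setminus S$ and $S$. For the index set $I\setminus S$, with $\cG$ unchanged, the slack of a set $U$ is $\sigma_j(S\cup U)-\sigma_j(S)$, which is positive by the choice of $S$. For the index set $S$, with $\cF_{I\setminus S}$ in place of $\cG$, the slack is the restriction of $\sigma_j$. We obtain factors $\cA_i\subset\cF_i$ with $h(\cA_i)<r_i$ and
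\[
\cG\vee\bigvee_{i\notin S}\cA_i=\cF_{I\setminus S},\qquad\cF_{I\setminus S}\vee\bigvee_{i\in S}\cA_i=\cF_I .
\]
Together these identities give the conclusion.
\end{proof}

\end{document}
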